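# The ββ achievability bound from one scalar inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the ββ achievability bound of Yang, Collins, Durisi, Polyanskiy and Poor, for arbitrary channels and with the full factor 2. We truncate a test and average an elementary lower bound on the maximum of $M$ numbers. No special decoder is constructed and no error events are analysed. The proof also solves the optimization over the auxiliary output distribution: the true output distribution is always optimal, so the optimized ββ bound is the dependence-testing bound.

## 1. The theorem

Let $x\mapsto W_x$ be a channel, that is, a Markov kernel between arbitrary measurable spaces $\mathcal A$ and $\mathcal B$. An $(M,\epsilon)$ *code* consists of codewords $c_1,\dots,c_M\in\mathcal A$ and a deterministic decoder whose error probability, for a uniform message, is at most $\epsilon$.

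An input distribution $P_X$ induces a joint distribution $P_{XY}$ and an output distribution $P_Y$. We write $P_XQ$ for a product measure and $P[f]$ for $\int f\,dP$. A *test* is a measurable function with values in $[0,1]$, and

$$
\beta_\alpha(P,Q)=\inf\{\,Q[T] : T\text{ a test},\ P[T]\ge\alpha\,\}.
$$

Fix $0<\epsilon<1$ and $P_X$, and put

$$
R=\sup_{0<\tau<\epsilon}\ \sup_{Q}\ \frac{\beta_\tau(P_Y,Q)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ)},
$$

where $Q$ ranges over probability measures on $\mathcal B$. Ratios $0/0$ are omitted, and $a/0=\infty$ for $a>0$. Taking $Q=P_Y$ shows that $R>0$.

**Theorem (ββ bound [1, Theorem 1]).** *An $(M,\epsilon)$ code exists for every positive integer $M$ with $(M-1)/2<R$. In particular, if $R<\infty$, then $M=\lceil 2R\rceil$ gives a code with $M/2\ge R$. If $R=\infty$, there are codes of every size.*

### Previous work

The theorem is due to Yang, Collins, Durisi, Polyanskiy and Poor [1]. Their proof, repeated in the journal version [2], is the simplest one I know of. It runs a Neyman–Pearson test on the codewords in order and decodes to the first that passes. It splits the resulting error event in two, then reinterprets one part as a second randomized test, built from the random codebook and the random message.

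They also observe that the choice $Q=P_Y$ recovers the dependence-testing (DT) bound of Polyanskiy, Poor and Verdú [3], with $M/2$ in place of $(M-1)/2$. Cheng [4] gave a very short proof of a DT-type bound, valid even for quantum outputs. That bound has no auxiliary distribution $Q$, and its coefficient is $M-1$, so it loses the factor 2.

### What is new

1. A simpler proof of the full theorem (Section 2). It invokes no coding theorem and no property of $\beta$ beyond its definition.
2. An identity that follows from the first step of the proof: the supremum defining $R$ is unchanged when $Q$ is fixed to be $P_Y$ (Section 3). To my knowledge, this has not been observed before.

## 2. The proof

**The inequality.** For $w_1,\dots,w_M\ge0$ and $s_1,\dots,s_M\in[0,1]$,

$$
\max_j w_j\ \ge\ \sum_j s_j\Big(w_j-\frac12\sum_{i\ne j}w_i\Big). \tag{1}
$$

This is trivial for $M=1$. Otherwise, arrange that $w_1\ge w_2\ge\cdots$. The brackets are then at most $w_1-\frac12w_2,\ \frac12w_2,\ 0,\dots,0$, respectively. These numbers are nonnegative and sum to $w_1$.

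**Step 1: truncate.** Let $K=(M-1)/2$. Since $K<R$, there are $\tau$, $Q$ and a test $T(x,y)$ with

$$
P_{XY}[T]\ge1-\epsilon+\tau,\qquad K\,P_XQ[T]<\beta_\tau(P_Y,Q).
$$

Put $t(y)=\int T(x,y)\,P_X(dx)$ and $\varphi=\min\{1,Kt\}$. Then $Q[\varphi]<\beta_\tau(P_Y,Q)$, so $P_Y[\varphi]<\tau$ by the definition of $\beta_\tau$. Hence the test $S=T\,\mathbf 1\{Kt\le1\}$ satisfies

$$
P_{XY}[S]-K\,P_XP_Y[S]
=P_{XY}\big[(T-Kt)\,\mathbf 1\{Kt\le1\}\big]
\ge P_{XY}[T-\varphi]>1-\epsilon. \tag{2}
$$

The middle inequality holds pointwise, because $T-\varphi=T-1\le0$ wherever $Kt>1$.

**Step 2: average.** Given codewords $c_1,\dots,c_M$, let $w_j$ be the density of $W_{c_j}$ with respect to $\mu=\sum_iW_{c_i}$. The maximum-likelihood decoder succeeds with probability $p=\frac1M\int\max_jw_j\,d\mu$. Integrating (1) with $s_j=S(c_j,y)$ gives

$$
p\ \ge\ \frac1M\sum_j\Big(W_{c_j}[S(c_j,\cdot)]-\frac12\sum_{i\ne j}W_{c_i}[S(c_j,\cdot)]\Big). \tag{3}
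$$

When the codewords are drawn independently from $P_X$, the right side has mean $P_{XY}[S]-K\,P_XP_Y[S]$. By (2), some codebook therefore has $p>1-\epsilon$. ∎

*Generality.* Only the right side of (3) is averaged, and it is a bounded measurable function of the codebook. Densities are taken for one fixed codebook at a time. Thus the channel need not have a common dominating measure, and no absolute continuity is assumed of $Q$ or $P_{XY}$. As in [1], pairwise independent codewords suffice.

## 3. A by-product: the optimal auxiliary distribution

This section is not needed for the theorem. For real $K\ge0$, let

$$
\mathrm{DT}(K)=\inf_{S\text{ a test}}\big\{1-P_{XY}[S]+K\,P_XP_Y[S]\big\}.
$$

At $K=(M-1)/2$, this is the DT upper bound [3] on the error probability of the best code of size $M$, written in its hypothesis-testing form.

**Corollary.** *For every real $K\ge0$, we have $K<R$ if and only if $\mathrm{DT}(K)<\epsilon$. Moreover,*

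$$
\sup_{0<\tau<\epsilon}\ \sup_Q\ \frac{\beta_\tau(P_Y,Q)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ)}
\;=\;
\sup_{0<\tau<\epsilon}\ \frac{\tau}{\beta_{1-\epsilon+\tau}(P_{XY},P_XP_Y)}. \tag{4}
$$

*Proof.* Call the right side $R_0$. Since $\beta_\tau(P_Y,P_Y)=\tau$, we have $R_0\le R$.

Step 1 uses only that $0\le K<R$. So $K<R$ implies $\mathrm{DT}(K)<\epsilon$, by (2).

If $\mathrm{DT}(K)<\epsilon$, choose a test $S$ and a number $\tau$ with

$$
K\,P_XP_Y[S]<\tau<P_{XY}[S]-(1-\epsilon).
$$

Then $0<\tau<\epsilon$ and $K\,\beta_{1-\epsilon+\tau}(P_{XY},P_XP_Y)<\tau$, so $K<R_0$.

The conditions $K<R$, $\mathrm{DT}(K)<\epsilon$ and $K<R_0$ are therefore equivalent, and $R=R_0$. ∎

The ββ bound was proposed as a one-shot analogue of the golden formula

$$
I(X;Y)=D(P_{XY}\|P_XQ)-D(P_Y\|Q).
$$

Identity (4) sharpens the analogy. Once $\tau$ is optimized, no choice of $Q$ improves on $P_Y$. The benefit of choosing another $Q$ is computational, as in the applications in [1, 2], where $P_Y$ is hard to work with.

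## 4. Comparison and credit

The original proof is already short. The simplification here is that its analysis of a decoding procedure is replaced by inequality (1) and linearity of expectation.

| | Proof in [1, 2] | Proof above |
|---|---|---|
| Decoder | Ordered search using a possibly randomized Neyman–Pearson test, depending on $\tau$ and $Q$ | Maximum likelihood, which is deterministic and independent of $\tau$ and $Q$ |
| Error analysis | Two error events and two union bounds, under two different measures | The integral of (1) |
| Factor 2 | Averaging the number of predecessors of a random message | Already in (1) |
| Change of measure | A randomized test built from the codebook and message, inside the error analysis | The explicit function $\min\{1,Kt\}$, before any code is chosen |
| Facts about $\beta$ invoked | Definition, existence of an optimal test, monotonicity | Definition only |

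The two steps are also separated: Step 1 involves no code, and Step 2 involves none of $Q$, $\tau$ or $\beta$. This separation is what reveals identity (4).

Several ingredients have antecedents:

- Averaging over codebooks is due to Shannon [5].
- Using the numerator $\beta_\tau(P_Y,Q)$ through a test on the output alone is the idea of [1].
- The appendix of the arXiv version of [1] also truncates a test when comparing $\beta$ functions. It cuts according to $dP_Y/dQ$, whereas Step 1 cuts according to the test's own average $t$.
- Clipping at 1 is familiar from the random-coding union bound [3].
- Inequality (1) is a weighted form of Bonferroni's inequality $k-\binom k2\le\mathbf 1\{k\ge1\}$, which is the case $s_j=w_j\in\{0,1\}$.
- Comparing each codeword with the sum of the others is the viewpoint of [4]. A related factor $\frac12$ arises from tie-breaking in [6].
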